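\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{example}{Example}
\renewcommand{\qedsymbol}{$\diamond$}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}

\begin{document}
\title{Arcs with finitely many bifurcations between Morse--Smale diffeomorphisms: the Palis--Pugh problem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two orientation preserving Morse--Smale diffeomorphisms of a closed oriented surface can be joined by a smooth arc with finitely, or countably, many bifurcations. Isotopic diffeomorphisms can always be joined with finitely many bifurcations, except on the torus in the classes of non-zero powers of a Dehn twist. In those classes a rational rotation number is the only further invariant, and changing it requires uncountably many bifurcations. We restrict neither the heteroclinic intersections nor the type of the bifurcations.
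\end{abstract}

{\bf Key words}: Morse--Smale diffeomorphism, bifurcation, Palis--Pugh problem

\tableofcontents

\section{Informal statement of the results}

A basic question about structurally stable systems is how many bifurcations it takes to pass from one of them to another. Problem 33 in the list of Palis and Pugh \cite{PP}, in the form in which it is usually quoted (see \cite{NoP}), asks whether two Morse--Smale systems can be joined by an arc with a finite or countable set of bifurcations. On the circle the rotation number is an obstruction. It varies continuously and is rational at Morse--Smale diffeomorphisms, so an arc along which it changes has uncountably many bifurcations.

Our {\em aim} is to solve this problem for orientation preserving diffeomorphisms of surfaces. Throughout, $M$ is a closed connected oriented surface, and diffeomorphisms are $C^\infty$ and preserve orientation. A diffeomorphism is {\em Morse--Smale} (MS) if its non-wandering set consists of finitely many hyperbolic periodic orbits whose stable and unstable manifolds are transversal. An {\em arc} is a family of diffeomorphisms $f_t$ such that $f_t(x)$ is $C^\infty$ in $(x,t)\in M\times[0,1]$. A parameter $t$ is a {\em bifurcation value} if $f_t$ is not structurally stable. Recall that MS diffeomorphisms are structurally stable and form a $C^1$ open set.

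Call an isotopy class on the torus a {\em shear class} if, in some linear coordinates, it contains $(\theta,z)\mapsto(\theta+nz,z)$ with $n\ne0$. Under an MS diffeomorphism $f$ in such a class, all points have the same mean speed $\rho(f)\in\mathbb Q/\Z$ in the $z$-direction, see Subsection~\ref{ss:rot}.

\medskip
\noindent{\bf Theorem A (Finitely many bifurcations suffice).} {\em Let $f_0,f_1$ be isotopic MS diffeomorphisms of $M$ whose isotopy class is not a shear class. Then they are joined by an arc $f_t$ which is Morse--Smale for all but finitely many $t$.}

\medskip
\noindent{\bf Theorem B (The shear classes).} {\em Let $f_0,f_1$ be MS diffeomorphisms in the same shear class. If $\rho(f_0)=\rho(f_1)$, the conclusion of Theorem A holds. If $\rho(f_0)\ne\rho(f_1)$, every arc joining them meets uncountably many topological conjugacy classes and has uncountably many bifurcation values. In each shear class, $\rho$ takes all values in $\mathbb Q/\Z$.}
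\medskip

So in this setting countably many bifurcations achieve no more than finitely many. The table lists the classes of MS diffeomorphisms, up to such arcs, inside one isotopy class which contains an MS diffeomorphism.

\begin{center}
\begin{tabular}{|l|l|}
\hline
sphere, or genus at least two & one class\\ \hline
torus, not a shear class & one class\\ \hline
torus, shear class & one class for each $\rho\in\mathbb Q/\Z$\\ \hline
\end{tabular}
\end{center}

\begin{rema}
Our arcs are not generic: at a bifurcation value they may have whole annuli of periodic points. By the results recalled in the next section, Theorem A is false if only stable arcs are allowed. We do not treat orientation reversing maps, non-orientable surfaces or higher dimensions.
\end{rema}

Theorems A and B are deduced in Section~\ref{s:st} from Theorems \ref{t:deg}, \ref{t:open} and \ref{t:niel}. These are proved in the last three sections.

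\section{History of the problem of joining MS systems}

\paragraph{Flows.} Newhouse and Peixoto \cite{NPe} proved that any two MS flows on a closed manifold are joined by a {\em simple} arc, which has finitely many bifurcations, all of the least degenerate kind.

\paragraph{Simple and stable arcs of diffeomorphisms.} Matsumoto \cite{Ma} found isotopic MS diffeomorphisms of the torus which are not joined by a simple arc. Newhouse, Palis and Takens \cite{NPT} studied {\em stable} arcs with finite limit sets, whose bifurcations are saddle-nodes and flips. Blanchard \cite{Bl} found obstructions to such arcs on surfaces.

The resulting equivalence classes have been determined in several cases for gradient-like diffeomorphisms, that is, those without heteroclinic points. Nozdrinova and Pochinka \cite{NoP} did this on the sphere, where there are infinitely many classes. Baranov, Nozdrinova and Pochinka \cite{BNP} did it for orientation preserving maps of the torus not isotopic to the identity. See \cite{MNP} for a survey. These obstructions depend on the list of admissible bifurcations, so they do not decide whether some arc with finitely or countably many bifurcations exists.

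\paragraph{Tools from earlier work.} The use of orbit spaces of wandering sets for MS surface diffeomorphisms goes back to Langevin \cite{La}. We use the sequence of tori attached to a filtration, as in the decomposed scheme of Grines, Pochinka and van Strien \cite{GPS}.

To remove heteroclinic intersections we adapt a method of Berger, Gourmelon and Helfter \cite{BGH}, who realise diffeomorphisms as renormalisations of maps close to the identity. Two ideas in Lemma~\ref{l:slow} come from there. One is to shrink a vector field by a flow of which it is an eigenvector, and the other is to pass to the Lie algebra of a closed group. We need a smooth one-parameter family and an arbitrary rational rotation, so we give a full proof.

Our normal forms are the maps of algebraically finite type of Nielsen \cite{Ni}. The last step in Section~\ref{s:niel} is a smooth version of the uniqueness of their standard form, due to Matsumoto and Montesinos \cite{MM}.

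\section{Nielsen maps and the formal statements}\label{s:st}

\subsection{Linked diffeomorphisms}

\begin{defi}[Linked diffeomorphisms]
We say that $f,g$ are {\em linked}, and write $f\sim g$, if $f=g$ or if they are joined by an arc which is MS for all but finitely many parameters. The endpoints need not be MS.
\end{defi}

This is an equivalence relation, because arcs can be concatenated after a reparametrisation which is flat at the endpoints.

\begin{rema}\label{r:conj}
If $g$ is linked to an MS diffeomorphism $f$ and $h$ is isotopic to the identity, then $hgh^{-1}\sim hfh^{-1}\sim f\sim g$.
\end{rema}

\subsection{Degenerating an MS diffeomorphism: statement of Theorem~\ref{t:deg}}

We write $X^t$ for the flow of a vector field $X$. The letter $C$ denotes a finite disjoint union of circles $\R/\Z$. Isometries of $C$ are orientation preserving, so they commute with the rotations $\theta\mapsto\theta+c$. A function is {\em balanced} if it vanishes identically or takes both signs.

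\begin{defi}[Band]
A {\em band} of a diffeomorphism $g$ is a positively embedded copy of $C\times[0,1]$ on which
$$g(\theta,z)=(R\theta+\alpha(z),z).$$
Here $R$ is an isometry which permutes the components of $C$ cyclically. The {\em profile} $\alpha\colon[0,1]\to\R$ is constant on $[0,\frac13]$ and on $[\frac23,1]$. The {\em twist} of the band is $\alpha(1)-\alpha(0)$.
\end{defi}

Any $\alpha$ which is constant near $0$ and near $1$ becomes a profile after reparametrising $z$. The change of coordinates $(\theta,z)\mapsto(-\theta,1-z)$ exchanges the ends of a band and preserves its twist.

\begin{defi}[Nielsen map]
A {\em Nielsen map} is a diffeomorphism $g$ with a finite, possibly empty, family of disjoint bands, such that some iterate of $g$ is the identity outside the bands and $\alpha-\alpha(0)$ is balanced on each band of twist zero. The closures of the components of the complement of the bands are the {\em pieces}.
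\end{defi}

\begin{example}[Shear models]\label{e:shear}
Let $j/k$ be in lowest terms, and consider the torus map
$$g(\theta,z)=(\theta+\alpha(z),\,z+j/k),\qquad \alpha(z+1/k)=\alpha(z)+n/k,$$
where $\alpha$ equals a rational constant on some interval. Then $g$ has finite order on the orbit of a thin horizontal strip over this interval. The complement of that orbit is a band of twist $n/k$. So $g$ is a Nielsen map when $n\neq0$.
\end{example}

Fix a smooth function $v\colon[0,1]\to[0,1]$ with $v(1-z)=v(z)$, equal to $1$ near the endpoints, whose zero set is $[0.2,0.8]$.

\begin{defi}[Adapted field]
A $g$-invariant vector field $X$ is {\em adapted} to the Nielsen map $g$ if

1) $X=v(z)\partial_z$ on each band;

2) the zeros of $X$ in the pieces are hyperbolic, and each half-trajectory which stays in a piece converges to one of them;

3) no non-constant trajectory goes from a saddle to a saddle.
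\end{defi}

The first theorem removes all heteroclinic intersections in a single bifurcation.

\begin{theo}\label{t:deg}
For every MS diffeomorphism $f$ there are a Nielsen map $g$, an adapted field $X$, and an arc $f_t$ from $f$ to $g\circ X^1$ which is MS for all $t<1$.
\end{theo}

\subsection{Perturbing a Nielsen map: statement of Theorem~\ref{t:open}}

\begin{theo}\label{t:open}
Let $g$ be a Nielsen map.

{\rm(a)} It is linked to an MS diffeomorphism, and to $g\circ X^1$ for every adapted field $X$.

{\rm(b)} It is linked to every Nielsen map obtained from it by changing the profiles and keeping their values at $0$ and $1$.

{\rm(c)} Let $D$ be a union of disjoint closed discs in the interior of the pieces, permuted cyclically by $g$, with polar coordinates $\theta\in C$, $r\in[0,1]$ in which $g(\theta,r)=(R\theta,r)$. Let $\gamma(r)$ be smooth, constant near $0$ and zero near $1$. Then $g$ is linked to the map which equals $(R\theta+\gamma(r),r)$ on $D$ and $g$ elsewhere.
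\end{theo}

\subsection{The rotation number: statement of Theorem~\ref{t:niel}}\label{ss:rot}

Fix a shear class and linear coordinates as in its definition. For a lift to $\R^2$ of a map $f$ in this class, the displacement in the $z$-coordinate descends to a function $d_f$ on the torus. The integrals of $d_f$ against invariant probability measures form the {\em vertical rotation interval}. We use two known results.
\begin{itemize}
\item If this interval is not a point, then $f$ has positive topological entropy (\cite{Do}; see also \cite{ATG}).
\item Topological entropy is continuous on the space of $C^\infty$ diffeomorphisms of a closed surface (Newhouse \cite{N2}, using work of Katok and Yomdin).
\end{itemize}
If $f$ has zero entropy, let $\rho(f)\in\R/\Z$ be the unique point of the interval, taken modulo one. It is rational if $f$ has a periodic orbit. The negative part of Theorem B follows quickly from these results.

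\begin{lemm}\label{l:rot}
Let $f_t$ be an arc in a shear class which meets only countably many topological conjugacy classes, and let $f_0$ have zero entropy. Then all $f_t$ have zero entropy and $\rho(f_t)$ is constant.
\end{lemm}

\begin{proof}
The entropy of $f_t$ is continuous and takes countably many values, so it is zero. If $t_k\to t$, every weak limit of $f_{t_k}$-invariant measures is $f_t$-invariant. Hence $\rho(f_t)$ is continuous. A conjugacy between two maps in the class acts on homology by a matrix commuting with the shear, so it preserves the class of $dz$, and therefore $\rho$, up to sign. Thus $\rho(f_t)$ takes countably many values and is constant.
\end{proof}

Structurally stable diffeomorphisms fall into countably many conjugacy classes, since the space of diffeomorphisms is separable. So the lemma applies to arcs with countably many bifurcation values. By Theorem~\ref{t:open}(a), $\rho$ is therefore defined for Nielsen maps in shear classes.

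\begin{theo}\label{t:niel}
Two isotopic Nielsen maps are linked, provided that, in the case of a shear class, their rotation numbers agree.
\end{theo}

\begin{proof}[Proof of Theorems A and B]
By Theorems \ref{t:deg} and \ref{t:open}(a), each $f_i$ is linked to a Nielsen map $g_i$. In a shear class $\rho(g_i)=\rho(f_i)$ by Lemma~\ref{l:rot}. Theorem~\ref{t:niel} now gives the positive statements, and Lemma~\ref{l:rot} gives the negative one. Finally, an MS diffeomorphism linked to the map of Example~\ref{e:shear} has rotation number $j/k$.
\end{proof}

\section{Proof of Theorem~\ref{t:deg}: removing heteroclinic intersections}

We cut $M$ into blocks, on each of which $f$ commutes with a flow, and collars, across which these flows fail to match. We then conjugate $f$ so that the collars take longer and longer to cross. The conjugacies are chosen so that the mismatch disappears in the limit.

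\subsection{Flows commuting with $f$}

Number the periodic orbits $O_1,\dots,O_m$ so that $W^u(O_i)\cap W^s(O_j)\ne\emptyset$ implies $i\le j$. For $0\le i\le m$, the sets
$$A_i=\bigcup_{j>i}W^u(O_j),\qquad A_i^*=\bigcup_{j\le i}W^s(O_j)$$
are an attractor and its dual repeller. So $f$ generates a free, properly discontinuous and cocompact action on $V_i=M\setminus(A_i\cup A_i^*)$. Note that $V_0=V_m=\emptyset$. We also use the open sets
$$M_i=M\setminus(A_i\cup A^*_{i-1})=V_{i-1}\cup W^u(O_i)=V_i\cup W^s(O_i).$$

A {\em symmetry} of $f$ on an invariant open set is a complete $f$-invariant vector field $X$ such that $R=f\circ X^{-1}$ has finite order.

Let $X$ be a symmetry on $V_i$. Since $X^N=f^N$ for some $N\geq1$, its flow is free and proper with compact orbit space. So there is a function $s$ with $s\circ X^t=s+t$, and averaging makes it $R$-invariant. Give $C=\{s=0\}$ an $R$-invariant metric with components of length one. We obtain positively oriented {\em cylinder coordinates}
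$$V_i\cong C\times\R,\qquad X=\partial_s,\qquad f(\theta,s)=(R\theta,s+1).$$
In particular $V_i/f$ is a union of flat tori. The function $s$ extends continuously to $M$, with the values $+\infty$ on $A_i$ and $-\infty$ on $A_i^*$.

\begin{lemm}\label{l:sym}
After moving $f$ along an arc of MS diffeomorphisms, each $M_i$ carries a symmetry $X_i$ with hyperbolic zeros at the points of $O_i$.
\end{lemm}

\begin{proof}
A $C^1$ small deformation makes the return map linear in a chart at one point of each periodic orbit. Its determinant is positive, so it has the form $\pm e^B$ with $B$ real. If $k$ is the period, transporting the linear field $B/k$ along the orbit gives an $f$-invariant field $\xi_i$ near $O_i$, with $\xi_i^{2k}=f^{2k}$.

We construct $X_i$ by induction, equal to $\xi_i$ near $O_i$. Its flow will then preserve $W^s(O_i)$ and $W^u(O_i)$, hence also $V_i$ and $V_{i-1}$. If $O_i$ is a sink or a source, its basin is open and closed in $M_i$. We extend $\xi_i$ to the basin by invariance and use $X_{i-1}$ on the rest of $M_i$.

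Let $O_i$ be a saddle, and let $q$ be the period of its stable separatrices. They project to disjoint simple closed curves in $V_{i-1}/f$. Near these curves $\xi_i$ descends to a field all of whose orbits are closed of period $q$. In the cylinder coordinates of $X_{i-1}$, each such orbit has $\oint ds=q>0$. So the curves lying in one torus are essential and, with their flow orientations, isotopic to each other. They are thus isotopic to closed orbits of a constant field $\partial_s+c\,\partial_\theta$, and these orbits also have period $q$.

Straightening the curves and their tubular neighbourhoods, we find a diffeomorphism of this torus, isotopic to the identity, which carries $\xi_i$ to the constant field near the curves. Pull the constant field back by it and lift the result to $V_{i-1}$. The lifted field $X_i$ satisfies $X_i^q=f^q$. Over the other tori we keep $X_{i-1}$.

A point close to $O_i$ and not on the local unstable manifold has a backward iterate, reached inside the linearising charts, close to a fixed fundamental domain of the local stable manifold. By invariance $X_i=\xi_i$ at such points. So $X_i$ extends by $\xi_i$ to a neighbourhood of $O_i$, and then by invariance to $M_i$. The extension is a symmetry.
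\end{proof}

Each $V_i$, $0<i<m$, now has {\em outgoing} coordinates $C_i\times\R$ given by $X_i$, and {\em incoming} coordinates $C_i'\times\R$ given by $X_{i+1}$. Let $\psi_i\colon C_i\times\R\to C_i'\times\R$ be the transition map, and put $R_i=f\circ X_i^{-1}$.

Given $T(\theta,s)=(R\theta,s+1)$ on $C\times\R$, let $\mathcal G$ be the group of diffeomorphisms isotopic to the identity through diffeomorphisms commuting with $T$. Every diffeomorphism between flat tori is isotopic to an affine one. Applying this to the map induced by $\psi_i$, and identifying $C_i'$ with $C_i$ by a suitable isometry, we get
\begin{equation}\label{e:trans}
\psi_i=\tau_i\circ\psi_i^0,\qquad \psi_i^0\in\mathcal G,\qquad \tau_i(\theta,s)=(\theta+\kappa_i s,s).
\end{equation}
Here $\kappa_i$ is a locally constant function on $C_i$. Since $\tau_i$ conjugates the two expressions for $f$, the function $\kappa_i$ is $R_i$-invariant and $R_{i+1}\theta=R_i\theta+\kappa_i$ on $C_i$.

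\subsection{Slow transition maps}

Let $R$ be an isometry of $C$ of finite order, and let $T,\mathcal G$ be as above. For $\delta>0$ write $\psi_\delta$ for a map $\psi$ expressed in the coordinates $(\theta,y)$, where $y=\delta^2s$. Thus $T_\delta(\theta,y)=(R\theta,y+\delta^2)$, which also makes sense for $\delta=0$.

\begin{defi}[Slow map]
A map $\psi\in\mathcal G$ is {\em slow} if for every open interval $J$ there are $[a,b]\subset J$ and diffeomorphisms $\Psi_\delta$ of $C\times\R$, defined for small $\delta>0$, such that

1) $\Psi_\delta$ is the identity for $y\le a$, equals $\psi_\delta$ for $y\ge b$, and changes $y$ by $O(\delta^2)$;

2) $\Psi_\delta T_\delta\Psi_\delta^{-1}$ extends smoothly to $\delta\ge0$, with the value $T_0$ at $\delta=0$.
\end{defi}

For small $\delta$, the map in 2) equals $T_\delta$ when $y$ is outside a small neighbourhood of $[a,b]$.

\begin{lemm}\label{l:slow}
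Slow maps are $C^\infty$ dense in $\mathcal G$.
\end{lemm}

\begin{proof}
{\bf Step 1.} A composition $\psi''\psi'$ of slow maps is slow. Indeed, choose disjoint intervals $J',J''\subset J$ with $J'$ to the left of $J''$, and use $\Psi''_\delta\Psi'_\delta$. The conjugate of $T_\delta$ then agrees locally with one of the two given conjugates.

{\bf Step 2.} We construct two families of slow maps, each closed under inversion. Let $\lambda(y)$ be smooth, equal to $0$ on the left and to $1$ on the right of a compact subinterval of $J$. Let $\mu(y)$ have compact support in $J$ and equal $1$ near this subinterval.

The first family consists of the maps $(\theta,s+a(\theta))$ with $a\circ R=a$. For these take $\Psi_\delta(\theta,y)=(\theta,y+\delta^2\lambda(y)a(\theta))$, which is itself smooth at $\delta=0$.

For the second family take a point of $C$, of period $q$ under $R$. Let $I$ be an open arc around it such that $I,\dots,R^{q-1}I$ have disjoint closures. Choose an increasing diffeomorphism $x\colon I\to\R$ which near each end equals $\pm\exp(e^{1/t})$ plus a constant, where $t$ is the distance to that end. The fields $\partial_x$ and $x\partial_x$ are flat at the ends of $I$, so they extend smoothly by zero. For a smooth $q$-periodic function $u$ put
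$$Z=\sum_{j=0}^{q-1}R^j_*(-x\partial_x),\qquad Y_s=\sum_{j=0}^{q-1}u(s-j)\,R^j_*\partial_x .$$
Then $R_*Z=Z$, $R_*Y_s=Y_{s+1}$ and $(Z^t)_*Y_s=e^{-t}Y_s$. The second family consists of the maps $\psi(\theta,s)=(Y_s^1\theta,s)$. For these take
$$\Psi_\delta(\theta,y)=\bigl(Z^{\mu(y)/\delta}\,Y_s^{\lambda(y)}\theta,\ y\bigr),\qquad s=y/\delta^2.$$
Write $\Delta\lambda=\lambda(y+\delta^2)-\lambda(y)$, and similarly for $\mu$. The map $\Psi_\delta T_\delta\Psi_\delta^{-1}$ sends the level $y$ to the level $y+\delta^2$ by
$$R\;Z^{\mu(y+\delta^2)/\delta}\;Y_s^{\Delta\lambda}\;Z^{-\mu(y)/\delta}
=R\;Z^{\Delta\mu/\delta}\;Y_s^{e^{-1/\delta}\Delta\lambda}.$$
The equality holds because $\mu(y)=1$ wherever $\Delta\lambda\neq0$. The function $\Delta\mu/\delta$ is smooth and vanishes at $\delta=0$. The field $e^{-1/\delta}Y_{y/\delta^2}$ is smooth in $(\theta,y,\delta)$ and flat at $\delta=0$, because $Y_s$ is periodic in $s$. Hence $\psi$ is slow.

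{\bf Step 3.} Let $H\subset\mathcal G$ be the closure of the group generated by the two families. Let $\mathfrak h$ be the set of $T$-invariant vector fields whose flows lie in $H$. This set is closed, and it is a vector space by the formula $(X+Y)^t=\lim_n(X^{t/n}Y^{t/n})^n$. It is invariant under $H$, so it is a Lie algebra.

By Step 2, $\mathfrak h$ contains the $T$-invariant extension of the field $u(s)b(\theta)\partial_\theta$ on $I\times\R$, where $b=d\theta/dx$. We may add to $b$ any small function with compact support in $I$. By linearity, $\mathfrak h$ contains these extensions for all $b\in C_c^\infty(I)$. Fourier expansion in $s$ and a partition of unity show that $\mathfrak h$ contains every invariant field $c(\theta,s)\partial_\theta$.

It also contains $a(\theta)\partial_s$ whenever $a\circ R=a$. Since
$$[c\,\partial_\theta,a\,\partial_s]=c\,a'\partial_s-a\,(\partial_sc)\,\partial_\theta,$$
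it contains $c\,a'\partial_s$. There are two $R$-invariant functions without common critical points, so $\mathfrak h$ contains every invariant field. Each element of $\mathcal G$ is the time-one map of a time-dependent invariant field, and so is a limit of products of flow maps of autonomous ones. Hence $H=\mathcal G$.
\end{proof}

\subsection{Construction of the arc}

\begin{proof}[Proof of Theorem~\ref{t:deg}]
{\bf Step 1. Blocks and collars.} Let $s_i^-$ and $s_i^+$ be the time coordinates of $X_i$ on $V_{i-1}$ and on $V_i$, extended to $M$. The compact set $\{s_i^-=0\}$ misses $A_i$, so $s_i^+$ is bounded above on it. After subtracting a constant from $s_i^+$, which does not affect the form of \eqref{e:trans}, we have $s_i^+<s_i^-$ on $M_i$. The {\em block}
$$B_i=\{s_i^+\le0\le s_i^-\}$$
is a compact $R_i$-invariant surface in $M_i$. On $V_i$ the difference $s_{i+1}^--s_i^+$ is $f$-invariant, hence bounded. So for large $L$ the sets
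$$\dots\supset\{s_i^-\ge iL\}\supset\{s_i^+\ge iL\}\supset\{s_{i+1}^-\ge(i+1)L\}\supset\dots$$
are nested. They cut $M$ into the translated blocks $X_i^{iL}(B_i)$ and the {\em collars}
$$\{s_i^+\ge iL,\ s_{i+1}^-\le(i+1)L\}\subset V_i.$$

{\bf Step 2. We may assume that every $\psi_i^0$ is slow.} By Lemma~\ref{l:slow} there is $\chi_i\in\mathcal G$, arbitrarily close to the identity, such that $\psi_i^0\chi_i^{-1}$ is slow. Fix a large $L$. In outgoing coordinates choose a diffeomorphism $\bar\chi_i$ close to the identity, equal to the identity for $s\le(i+\frac12)L$ and to $\chi_i$ for $s\ge(i+\frac12)L+1$.

The map $\bar\chi_i^{-1}f\bar\chi_i$ differs from $f$ only in the middle of the $i$-th collar. Making this change in every collar gives a diffeomorphism $f'$ close to $f$, which is joined to $f$ by an arc of MS diffeomorphisms. The identity near the $i$-th translated block extends along orbits to a conjugacy from $f'|M_i'$ to $f|M_i$, where $M_i'$ is the analogue of $M_i$ for $f'$. On the $i$-th collar, the conjugacies coming from the two adjacent blocks are $\bar\chi_i$ and $\chi_i^{-1}\bar\chi_i$. Pulling back the symmetries and the coordinates, we see that $f'$ has the transition maps $\psi_i\chi_i^{-1}$. We replace $f$ by $f'$.

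{\bf Step 3. A model surface.} Form a closed surface $S$ from the blocks $B_i$ and the cylinders $C_i\times[0,1]$. Glue $z=0$ to $\{s_i^+=0\}$ and $z=1$ to $\{s_{i+1}^-=0\}$, using the cylinder coordinates, so that $\partial_z$ continues $X_i$ and $X_{i+1}$ smoothly. For $\ep>0$ put
$$\delta=e^{-1/\ep},\qquad\eta=\delta^2,\qquad L=1/\eta.$$

We need a speed, converging to $v$, at which a cylinder is crossed in time exactly $L$. Let $\omega\ge0$ be smooth, symmetric about $\frac12$, of integral one, and supported in $(0.2,0.25)\cup(0.75,0.8)$. Define
$$w=\frac{\eta}{v+\eta(1-v)},\quad Q=1-\int_0^1w\,dz,\quad
y_\ep(z)=\int_0^z(w+Q\omega),\quad v_\ep=\frac{\eta}{w+Q\omega}.$$
Then $0<w\le1$ and $Q\ge0$. The map $y_\ep$ is a diffeomorphism of $[0,1]$, and by symmetry it is the identity on $[0.25,0.75]$.

We have $v_\ep=v+\eta(1-v)$ off the support of $\omega$, and $v_\ep=\eta/(1+Q\omega)$ on $(0.2,0.8)$. The identity $\eta\,\partial_\eta w=w(1-(1-v)w)$ shows that each $(\eta\,\partial_\eta)^kQ$ is bounded. So the $\ep$-derivatives of $Q$ grow at most polynomially in $1/\ep$, whereas $\eta$ is flat. Therefore $v_\ep(z)$ is smooth for $\ep\ge0$, and $v_0=v$.

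Let $\Xi_\ep$ be the field on $S$ equal to $X_i$ on $B_i$ and to $v_\ep\partial_z$ on the cylinders.

{\bf Step 4. The conjugacies.} Let $\Psi_\delta$ be the maps given by the slowness of $\psi_i^0$ for $J=(i+\frac13,i+\frac12)$. Choose a smooth function $\beta_i$ with $\beta_i(y)=0$ for $y\le i+\frac12$ and $\beta_i(y)=y$ for $y\ge i+\frac23$. Put $\Theta_\delta(\theta,y)=(\theta+\kappa_i\beta_i(y)/\eta,\,y)$. Then
\begin{equation}\label{e:theta}
\Theta_\delta T_\delta\Theta_\delta^{-1}(\theta,y)=\Bigl(R_i\theta+\kappa_i\frac{\beta_i(y+\eta)-\beta_i(y)}{\eta},\ y+\eta\Bigr),
\end{equation}
which is smooth for $\eta\ge0$. By \eqref{e:trans}, the map $\Theta_\delta\Psi_\delta$ interpolates between the rescaled outgoing and incoming coordinates. It maps the $i$-th collar onto $C_i\times[i,i+1]$.

Define $h_\ep\colon M\to S$ as $X_i^{-iL}$ on the $i$-th translated block. On the $i$-th collar define it as $\Theta_\delta\Psi_\delta$ followed by $(\theta,y)\mapsto(\theta,y_\ep^{-1}(y-i))$. This is a diffeomorphism for $0<\ep\le\ep_0$, if $\ep_0$ is small. Put $F_\ep=h_\ep fh_\ep^{-1}$.

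Let $S_i$ be the union of $B_i$ with the adjacent thirds of the cylinders. There $h_\ep^{-1}$ carries $\Xi_\ep$ to $X_i$ and commutes with $R_i$. So $F_\ep=R_i\circ\Xi_\ep^1$ at points whose trajectory stays in $S_i$ for unit time. On $C_i\times(0.3,0.7)$, the map $F_\ep$ is given locally by $\Psi_\delta T_\delta\Psi_\delta^{-1}$ or by \eqref{e:theta}, with $y=i+z$. These descriptions cover $S$ and are smooth up to $\ep=0$.

The limit is $F_0=g\circ\Xi_0^1$, where $g=R_i$ on $B_i$ and
$$g(\theta,z)=(R_i\theta+\kappa_i\beta_i'(i+z),z)\quad\text{on }C_i\times[0,1].$$
Each cycle of components of $C_i\times[0,1]$ is a band of twist $\kappa_i$, whose profile vanishes if $\kappa_i=0$. So $g$ is a Nielsen map. A half-trajectory of $\Xi_0$ which stays in $B_i$ converges to $O_i$. There are no saddle connections, because $O_i$ has no homoclinic points and no trajectory crosses a band. Thus $\Xi_0$ is adapted.

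Identify $S$ with $M$ by $h_{\ep_0}$. Then $F_{\ep_0}=f$, and every $F_\ep$ with $\ep>0$ is smoothly conjugate to $f$.
\end{proof}

\section{Proof of Theorem~\ref{t:open}: MS perturbations of Nielsen maps}

\begin{lemm}\label{l:adapt}
After adding bands with constant profile, every Nielsen map has an adapted field. In the situation of Theorem~\ref{t:open}(c), we may require that the new bands miss $D$ and that the field equals $-r\partial_r$ on $D$.
\end{lemm}

\begin{proof}
Let $P$ be the union of the pieces, with the interior of $D$ removed if $D$ is given. The map $g$ has finite order on $P$. Choose an invariant Morse function on $P$ without critical points on $\partial P$. Take it minimal on the circles $z=1$, and maximal on the circles $z=0$ and on $\partial D$. The prescribed field outside $P$ extends to an invariant gradient-like field for this function.

Between any two consecutive critical values, take a thin neighbourhood of a regular level. In coordinates given by the flow it is a union of bands with constant profile. Rescale the field by an invariant function so that it becomes $v(z)\partial_z$ on these bands. This destroys all saddle connections.
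\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open}]
Let $X$ be adapted to $g$. Let $g'$ be a Nielsen map as in (b); for (a) and (c) take $g'=g$. The field $X$ is also adapted to $g'$.

{\bf Step 1. Monotone profiles.} Let $\alpha,\tilde\alpha$ be the profiles of $g,g'$ on a band. We choose a smooth monotone function $\alpha_*$ with the same end values, constant on $[0,0.3]$ and on $[0.7,1]$, such that $\alpha-\alpha_*$ and $\tilde\alpha-\alpha_*$ are balanced. If the twist is zero, take $\alpha_*$ constant. Otherwise let $\alpha_*$ make half of its variation in $(0.3,\frac13)$ and half in $(\frac23,0.7)$. Let $g_*$ be the map obtained from $g$ by replacing each $\alpha$ with $\alpha_*$.

{\bf Step 2. Two invariant rings in each band.} Let $Z$ vanish on the pieces, and on each band put
$$Z=u(z)\partial_z+\bigl(\lambda_1(z)w_1(\theta)+\lambda_2(z)w_2(\theta)\bigr)\partial_\theta .$$
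The function $u$ is negative on $(0.25,0.75)$ and has simple zeros at $0.25$ and $0.75$. Elsewhere it is non-negative, positive on the rest of $[0.2,0.8]$, and zero near $0$ and $1$. The non-negative functions $\lambda_1,\lambda_2$ are supported within $0.01$ of $0.25$ and $0.75$ respectively, and equal $1$ near these points. We call $C\times\{0.25\}$ the {\em lower ring} and $C\times\{0.75\}$ the {\em upper ring}.

The fields $w_1\partial_\theta$ and $w_2\partial_\theta$ are invariant under $g_*$ on the lower and the upper ring respectively. They have only simple zeros, and at least one on each circle. Such fields can be chosen with attracting zeros, or with repelling zeros, at all points of any given finite invariant set. We choose them in the following order.
\begin{itemize}
\item First, $w_2$ has a repelling zero at each $\theta$ where a stable separatrix of a saddle of $X$ crosses $z=1$.
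\item Next, $w_1$ has an attracting zero at each $\theta$ where $z=0$ is crossed by an unstable separatrix of $X+Z$ coming from a piece or from an upper ring. On a band of twist zero, $w_1$ also has an attracting zero at each zero of $w_2$.
\end{itemize}
For $a,b>0$, the oriented trajectories of $Y=aX+bZ$ do not depend on $a,b$. Put $f_{a,b}=g_*\circ Y^1$.

{\bf Step 3. The map $f_{a,b}$ is MS for all $a>0$ and all small $b>0$.} The rings are invariant. Outside the open strips $C\times(0.25,0.75)$, and also near the rings, $g_*$ has finite order and commutes with $Y$. There an iterate of $f_{a,b}$ is a flow map of $Y$. Inside the strips, $z$ decreases along orbits. Hence every orbit converges in both directions to periodic orbits formed by zeros of $Y$, and these are hyperbolic.

By the choice of $w_1,w_2$, there are no connections between saddles outside the strips, or in the strips of twist zero. Any remaining connection runs from the upper to the lower ring of a band with non-zero twist. The unstable separatrices of the saddles on a lower ring end at sinks on that ring. So there are no cycles, and the non-wandering set equals the finite limit set \cite{N1}.

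It remains to check transversality in a strip of non-zero twist. The unstable separatrices are vertical in the region $z\ge0.7$, and the stable ones are vertical in the region $z\le0.3$. For small $b$, every orbit in the strip has a point with $z\in(0.7,0.74)$ and, $k$ steps later for some $k$, a point with $z\in(0.26,0.3)$. Between these points
$$f_{a,b}(\theta,z)=(R\theta+\alpha_*(\zeta_b(z)),\zeta_b(z)),$$
where $\zeta_b$ is the time-$b$ map of $u\partial_z$. The $\theta$-component of $Df^k_{a,b}\,\partial_z$ is therefore
$$\sum_{j=1}^k\alpha_*'(\zeta_b^j(z))\,(\zeta_b^j)'(z).$$
No two terms have opposite signs. For small $b$ the orbit cannot jump over a fixed interval on which $\alpha_*'\ne0$, so some term is non-zero. This proves transversality. The bound on $b$ does not depend on $a$, since $X$ vanishes on the strips.

{\bf Step 4. Recovering the given profile.} On $[0.3,0.7]$, the function $u$ may be any negative smooth function. Since $\alpha-\alpha_*$ is balanced, we can choose $u$ so that
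$$\beta(z)=\int_0^z\frac{\alpha-\alpha_*}{u}$$
is supported in $[0.3,0.7]$. Let $K_b(\theta,z)=(\theta+\beta(z)/b,z)$ on the bands, and let $K_b$ be the identity elsewhere. Put $G_{a,b}=K_bf_{a,b}K_b^{-1}$.

For small $b$ this map equals $f_{a,b}$ outside the sets $C\times(0.29,0.71)$. On $C\times(0.28,0.72)$ it is
$$G_{a,b}(\theta,z)=\Bigl(R\theta+\alpha_*(\zeta_b(z))+\frac{\beta(\zeta_b(z))-\beta(z)}{b},\ \zeta_b(z)\Bigr).$$
So $G_{a,b}$ extends smoothly to $a,b\ge0$. Since $\alpha_*+u\beta'=\alpha$, we have $G_{a,0}=g\circ X^a$.

Fix $a\in\{0,1\}$ and a small $b>0$. First follow the arc $G_{a+t,t}$, $0\le t\le b$. Then conjugate along an isotopy from $K_b$ to the identity, reaching $f_{a+b,b}$. Finally let the two parameters of $f_{a+b,b}$ decrease linearly to zero. The result is an arc from $g\circ X^a$ to $g_*$ which is MS except at its endpoints. This proves (a). The same argument gives $g'\sim g_*$, which proves (b).

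{\bf Step 5. Discs.} Choose $X$ as in Lemma~\ref{l:adapt}. For $c\in[0,1]$ let $\sigma_c(\theta,r)=(\theta+c\gamma(r),r)$ on $D$, and let $\sigma_c$ be the identity elsewhere. For $0<t\le b$, the map $\sigma_cG_{t,t}$ multiplies $r$ by $e^{-t}$ on $D$. So the centres form a hyperbolic sink which attracts all of $D$. Orbits which avoid $D$ are unchanged, and so are the invariant manifolds near connections between saddles. Hence $\sigma_cG_{t,t}$ is MS. Varying $t$, then $c$, and then $t$ again gives
$$\sigma_1g\sim\sigma_1G_{b,b}\sim G_{b,b}\sim g.$$
This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{t:niel}: linking Nielsen maps}\label{s:niel}

By Remark~\ref{r:conj} and Theorem~\ref{t:open}(a), we may conjugate a Nielsen map by any diffeomorphism isotopic to the identity. Call a Nielsen map {\em minimal} if no Nielsen map linked to it has fewer bands. By Lemma~\ref{l:rot}, it suffices to prove the theorem for minimal maps.

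We use two elementary facts. First, if $g^N$ is the identity on the pieces, then on each component of a band of twist $\kappa$ it is the $N\kappa$-th power of a Dehn twist. The handedness convention is the same for all bands.

Second, consider the quotient by $g$ of the orbit of a piece. If the piece is a disc, the quotient is a disc with at most one cone point. If it is an annulus whose boundary circles are not exchanged by any iterate, the quotient is an annulus without cone points. If they are exchanged, we call the annulus {\em flipped}. Then the quotient is a disc with two cone points of order two, and the return map is conjugate to $(\theta,z)\mapsto(-\theta,-z)$. In each case the coordinates of the adjacent bands can be extended across the quotient and then lifted. So the rotations $\theta\mapsto\theta+c$ extend across these pieces. They commute with the return map in the first two cases, and are reversed by it in the third.

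\begin{lemm}\label{l:min}
In a minimal Nielsen map, every band has non-zero twist and no piece is a disc. Both boundary circles of an annular piece lie on the same band. Unless $M$ is a torus, every annular piece is flipped, and no band has annular pieces at both ends.
\end{lemm}

\begin{proof}
A band of twist zero can be given a constant profile by Theorem~\ref{t:open}(b), and then discarded.

An orbit of disc pieces, together with the adjacent band, forms a cycle of discs on which $g(\theta,r)=(R\theta+\gamma(r),r)$, with $\gamma$ as in Theorem~\ref{t:open}(c). Replacing $\gamma$ by zero gives a linked Nielsen map with one band fewer.

Suppose that an annular piece joins two different bands. It is then not flipped, and its orbit together with the two bands forms a single band. By Theorem~\ref{t:open}(b), we may first change the profile of one of the two bands so that it takes values on both sides of its value at the outer end. The merged band then satisfies the condition in the definition of a Nielsen map, even if its twist is zero. Again the number of bands decreases.

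So both boundary circles of an annular piece lie on one band. If they lie at the same end, some iterate maps one to the other, and the piece is flipped. If they lie at different ends, or more generally if the band has annular pieces at both ends, then the band and these pieces form a closed surface. This surface is $M$, and it is a torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:niel}]
Let $g,g'$ be isotopic minimal Nielsen maps.

\paragraph{The sphere.} A band would produce a disc piece, so there are no bands. Thus $g$ has finite order and is a rotation in suitable coordinates. Consider a map which rotates each parallel, equals $g$ near the north pole and equals the identity near the south pole. By Theorem~\ref{t:open}(c), it is linked both to $g$ and to the identity. The same applies to $g'$.

\paragraph{The torus.} We first show that two maps $g_1,g_2$ as in Example~\ref{e:shear}, with the same $n\ne0$ and the same $j/k$, are linked. The difference $\alpha_2-\alpha_1$ is $1/k$-periodic. Choose a $1/k$-periodic function $\chi$ which equals $0$ on an interval where $\alpha_1$ is a rational constant, and equals $1$ on an interval where $\alpha_2$ is a rational constant. Let $g_3$ be the map defined by $\alpha_3=\alpha_1+\chi(\alpha_2-\alpha_1)$.

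Using the strips over the first interval as pieces, Theorem~\ref{t:open}(b) gives $g_3\sim g_1$. Using those over the second interval, it gives $g_3\sim g_2$.

The argument also works for $n=0$, $k=1$ and rational constants $\alpha_1,\alpha_2$, if we add bumps to $\alpha_3$ so that $\alpha_3-\alpha_1$ and $\alpha_3-\alpha_2$ take both signs. Every translation of finite order has this form in some linear coordinates. So all such translations are linked to the identity.

Now consider the minimal map $g$. If it has a band, all its pieces are annuli, and by Lemma~\ref{l:min} there is exactly one band. This leaves three cases. In each of them we find global coordinates $(\theta,z)$, which become linear coordinates after a conjugacy isotopic to the identity.

1) {\em There is no band.} Then $g$ preserves a flat metric, so we may assume that it is affine. If its linear part $A$ is the identity, $g$ is linked to the identity. Otherwise $A-I$ is invertible, and all affine maps with linear part $A$ are conjugate by translations.

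2) {\em The pieces are not flipped.} The rotations of the band extend to a free circle action commuting with $g$. So
$$g(\theta,z)=(\theta+\alpha(z),z+j/k),\qquad\alpha(z+1)=\alpha(z)+n,$$
where $n\ne0$ because the twist is non-zero. A change of coordinates $(\theta+c(z),z)$, with $c$ periodic, replaces $\alpha(z)-nz$ by its average over the translations by multiples of $1/k$. Then $g^k(\theta,z)=(\theta+k\alpha(z)+\mathrm{const},z)$ with a rational constant, so $\alpha$ is a rational constant on each piece. Hence $g$ is as in Example~\ref{e:shear}, and $\rho(g)=j/k$.

3) {\em The pieces are flipped.} Then $g$ acts by a reflection on the circular chain of annuli, and it reverses a free circle action. So
$$g(\theta,z)=(-\theta+\alpha(z),-z),\qquad\alpha(z+1)=\alpha(z)+n,\quad n\ne0.$$
The change of coordinates $(\theta+c(z),z)$ adds $c(z)+c(-z)$ to $\alpha$, so we may take $\alpha$ odd. Then $g^2(\theta,z)=(\theta-2\alpha(z),z)$. This forces $\alpha=0$ near $z=0$ and $\alpha=n/2$ near $z=\frac12$. Two such maps with the same $n$ differ only in the profile of a band, and are linked by Theorem~\ref{t:open}(b).

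The action on homology determines which case occurs, and case 2) is that of the shear classes. In cases 2) and 3), the linear coordinates found for $g$ and $g'$ differ by a map $(\theta,z)\mapsto\pm(\theta+lz,z)$. This preserves the forms above, so we may use the same coordinates for both maps. Hence $g\sim g'$.

\paragraph{Genus at least two.} Let $P$ be the union of the pieces of $g$ with negative Euler characteristic, and let $E$ be the closure of $M\setminus P$. By Lemma~\ref{l:min}, each component of $E$ is an annulus. It is either one component of a band, or two components of the same band joined by a flipped piece. The cores of these annuli are essential and pairwise non-isotopic. A suitable iterate $g^N$ is a product of non-zero powers of the Dehn twists about them.

The same holds for $g'$, with the same $N$. The isotopy class of such a product determines its curves and exponents \cite[Chapter 3]{FM}. So after a conjugacy isotopic to the identity, $g$ and $g'$ have the same sets $P$ and $E$, and their restrictions to $P$ are isotopic.

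We now use a classical theorem (see \cite[Chapter 2]{MM}). If all components of a compact oriented surface have negative Euler characteristic, then two isotopic orientation preserving maps of finite order are conjugate by a homeomorphism isotopic to the identity. For smooth maps the conjugacy can be made smooth, by smoothing it on the quotient orbifold. Hence we may assume that $g=g'$ on $P$.

The action on $\partial P$ shows which annuli contain a flipped piece, and the exponents then determine the twists. So corresponding bands of $g$ and $g'$ have equal twists. Choose their coordinates so that $z=0$ is the same part of $\partial P$ for both maps, and so that both profiles vanish there. By Theorem~\ref{t:open}(b), we may assume that the two profiles coincide.

The isometries $R,R'$ of the two bands both represent the restriction of $g$ to the circles $z=0$. So they are conjugate by an isometry $\iota$ which takes each of these circles to itself. Then $\iota\times\mathrm{id}$ conjugates $g$ to $g'$ on the bands, and slightly beyond them. We extend it as a conjugacy over the flipped pieces by passing to their quotients. We also extend it over $P$, commuting with $g$ and equal to the identity outside a collar of $\partial P$. This is possible because the circle diffeomorphisms commuting with a rational rotation form a connected group, and invariant collars are unique up to equivariant isotopy.

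We have obtained a diffeomorphism $h$, supported near $E$, with $hgh^{-1}=g'$. It is isotopic to a product of powers of Dehn twists about the cores of $E$. Since $g'$ is isotopic to $g$, the classes of $h$ and $g$ commute. So the exponents are constant along each $g$-orbit of annuli.

For each such orbit there is a diffeomorphism which commutes with $g$ and is a single Dehn twist in every annulus of the orbit. It has the form $(\theta+c(z),z)$, with $c$ rising from $0$ to $1$. If there is no flipped piece, we place it in the band. Otherwise we place it in the flipped pieces and require $c(z)+c(-z)=1$. Composing $h$ with powers of these maps makes it isotopic to the identity. Remark~\ref{r:conj} now gives $g\sim g'$.
\end{proof}

\end{document}
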